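\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\Ann}{Ann}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\K{\mathbb K}
\def\P{\mathbb P}
\def\Ga{\mathbb G_a}
\def\R{\mathfrak R}
\def\E{\mathfrak E}
\def\mm{\mathfrak m}
\def\lie{\mathfrak l}
\def\MM{\mathcal M}
\def\TT{\mathcal T}
\def\epsilon{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}\sloppy

\title[On finiteness of the number of additive actions]{On finiteness of the number of additive actions on complete toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

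\begin{abstract}
An additive action on a variety of dimension $n$ is an effective action of the group $\mathbb G_a^n$ with a dense orbit. We give a criterion for a complete toric variety to have only finitely many additive actions. If their number is finite, then each of them is encoded by a linearly independent set of lattice points adjacent to the Demazure roots, and the number is at most exponential in $n$. We also prove that recognizing toric varieties with infinitely many additive actions is NP-hard, already for smooth projective ones.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field $\K$ is algebraically closed of characteristic zero, and $\Ga$ is its additive group. An \emph{additive action} on an irreducible variety $X$ of dimension $n$ is an effective regular action of $\Ga^n$ that has an open orbit. Two additive actions are \emph{isomorphic} if the corresponding subgroups of $\Aut(X)$ are conjugate. We always count actions up to isomorphism.

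Hassett and Tschinkel~\cite{HT} showed that additive actions on $\P^n$ correspond to local commutative algebras of dimension $n+1$; see also~\cite{KL}. As a consequence, $\P^n$ has finitely many additive actions exactly when $n\le 5$. An account of the subject is given in the survey~\cite{AZ}.

For complete toric varieties, the existence of an additive action was settled by Arzhantsev and Romaskevich~\cite{AR}. Dzhunusov proved that a complete toric surface has at most two additive actions~\cite{Dz1}, and found a criterion for uniqueness in any dimension~\cite{Dz2}. These criteria were applied to smooth toric Fano varieties of dimension at most six in~\cite{LM}. Unipotent groups that are normalized by the torus and act with an open orbit were described in~\cite{APS}.

After existence and uniqueness, the next question is finiteness. Dzhunusov asked whether the number of additive actions on a complete toric threefold is finite~\cite[Problem~2]{Dz1}. Arzhantsev and Zaitseva posed the problem of describing all complete toric varieties with infinitely many additive actions~\cite[Problem~5.15]{AZ}. We answer it by an effective criterion.

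Let $X$ be a complete toric variety with an additive action. Its fan has $n$ rays whose primitive vectors $p_1,\dots,p_n$ form a lattice basis, while all other rays lie in the negative octant. We number these vectors as in Section~\ref{prelim}. Let $p_1^*,\dots,p_n^*$ be the dual basis and $\R_i$ the set of Demazure roots attached to $p_i$. We call a vector
\[
e=-p_i^*+\sum_{k<i}c_kp_k^*,\qquad c_k\in\Z_{\ge0},\quad \sum c_k\ge2,
\]
a \emph{corner} if $e\notin\R_i$, but $e-p_k^*\in\R_i$ whenever $c_k>0$. There are finitely many corners.

In Section~\ref{corners}, a recursion involving only linear algebra over $\Q$ singles out certain linearly independent sets $A$ of corners and attaches an \emph{elementary} additive action to each of them. A \emph{critical pair} $(A,e)$ arises when the recursion can be continued by a corner $e$ from the linear span of $A$. The pair is \emph{removable} if the system of linear equations~\eqref{test} is solvable. Our main result is the following.

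\begin{thm*}
For a complete toric variety $X$ with an additive action, the following conditions are equivalent:
\begin{enumerate}
\item $X$ has finitely many additive actions;
\item every additive action on $X$ is isomorphic to an elementary one;
\item every critical pair is removable.
\end{enumerate}
\end{thm*}

Thus finiteness is decided by finitely many linear systems built from the rays, and in the finite case we obtain all additive actions explicitly. It follows that a complete toric variety of dimension $n$ has either at most $2^{36n}$ additive actions or infinitely many. If the preorder on rays introduced in~\cite{Dz2} has no three pairwise comparable elements, the criterion says just that the corners are linearly independent. If it has six such elements, there are always infinitely many actions.

For example, the corners of $\P^3$ include the linearly dependent vectors
\[
2p_2^*-p_3^*,\qquad p_1^*+p_2^*-p_3^*,\qquad 2p_1^*-p_3^*.
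\]
They give a critical pair. The corresponding actions are obtained by conjugating the translations with the maps $(y_1,y_2,y_3+y_2^2+y_1y_2+ty_1^2)$. The pair is removable, because all nondegenerate binary quadratic forms are equivalent. Now blow up two intersecting lines of $\P^3$, one after the other. The same three corners remain, but $y_1$ and $y_2$ can now only be rescaled or swapped. So this smooth projective toric threefold has infinitely many additive actions; see Example~\ref{threefold}.

Condition (3) is a search through sets of corners rather than a list of fans. Our second result explains why one should not expect a simple list. We construct Bott manifolds $X(q,b)$ depending on integers $q_1,\dots,q_r$, $b_1,\dots,b_r$ that have infinitely many additive actions if and only if
\[
(q_1+\epsilon_1)\cdots(q_r+\epsilon_r)=b_1\cdots b_r\quad\text{for some }\epsilon_1,\dots,\epsilon_r\in\{0,1\}.
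\]
We deduce that the problem of Arzhantsev and Zaitseva is NP-hard. In contrast, the uniqueness criterion of~\cite{Dz2} only compares the columns of one matrix.

We use several known ideas. The description of additive actions by translation invariant spaces of polynomials comes from~\cite{HT}. Normalizing a point one coordinate at a time under a Borel subgroup is the method of B\"urgstein and Hesselink~\cite{BH} and Goodwin~\cite{Go}. Lemma~\ref{hered} is Richardson's tangent space argument~\cite{Ri}. The main step of our proof passes from a Borel subgroup to the whole group, which may have finitely many orbits when the Borel subgroup does not.

Section~\ref{prelim} contains preliminaries. In Section~\ref{maps}, we encode additive actions by polynomial maps. Elementary actions and critical pairs are defined in Section~\ref{corners}. The criterion and the hardness result are proved in Section~\ref{main}, and Section~\ref{cor} is devoted to corollaries and examples.

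\section{Toric varieties and Demazure roots}\label{prelim}

Let $X$ be a complete toric variety with acting torus $T$, character lattice $M$, dual lattice $N$ and fan $\Sigma$. Let $p_1,\dots,p_m$ be the primitive vectors on the rays $\rho_1,\dots,\rho_m$ of $\Sigma$. The \emph{Demazure roots} are the elements of the sets
\[
\R_i=\{e\in M:\langle p_i,e\rangle=-1,\ \langle p_j,e\rangle\ge0\text{ for }j\ne i\}.
\]
A root $e$ is \emph{semisimple} if $-e$ is a root as well, and \emph{unipotent} otherwise.

We use the following structure theory; see~\cite{De,Cox}, and~\cite{SMS} for arbitrary complete fans. The group $\Aut(X)$ is linear algebraic with maximal torus $T$, and the normalizer of $T$ acts by automorphisms of $\Sigma$. The Lie algebra of $\Aut(X)$ is the direct sum of $\Lie T$ and one-dimensional weight spaces, one for each Demazure root, tangent to the root subgroups. Suppose that $u\in N$ is orthogonal to no semisimple root. Then the subgroups of the unipotent roots and of the semisimple roots $e$ with $\langle u,e\rangle>0$ generate a maximal unipotent subgroup.

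\begin{proposition}[{\cite{AR}, \cite[Propositions~1 and~2]{Dz1}}]\label{octant}
The variety $X$ has an additive action if and only if, after renumbering, $p_1,\dots,p_n$ is a basis of $N$ and $p_j=-\sum_{i=1}^n\alpha_{ji}p_i$ with $\alpha_{ji}\ge0$ for all $j>n$. In this case every root in $\R_j$, $j>n$, is one of the vectors $p_1^*,\dots,p_n^*$.
\end{proposition}

From now on $X$ has an additive action. Put $\alpha_i=(\alpha_{n+1,i},\dots,\alpha_{m,i})$ for $i\le n$. These vectors are nonzero, since $\Sigma$ is complete. Following~\cite{Dz2}, we write $\rho_k\le\rho_i$ if $\alpha_k\le\alpha_i$ in every coordinate. We number the first $n$ rays so that
\[
\rho_k\le\rho_i\ \text{ and }\ \alpha_k\ne\alpha_i\quad\Longrightarrow\quad k<i.
\]
Identify $M$ with $\Z^n$ by means of the basis $p_1^*,\dots,p_n^*$, and put $|a|=\sum a_k$. The set
\[
S_i=\Big\{a\in\Z^n_{\ge0}:\sum a_k\alpha_k\le\alpha_i\Big\}
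\]
is finite, and $\R_i=\{a-p_i^*:a\in S_i,\ a\ne p_i^*\}$. Two properties are immediate:
\begin{itemize}
\item[(S1)] if $a\in S_i$ and $|a|\ge2$, then $a_k=0$ for $k\ge i$;
\item[(S2)] if $a\in S_i$, $a_k>0$ and $b\in S_k$, then $a-p_k^*+b\in S_i$.
\end{itemize}

A cone of $\Sigma$ containing $p_1+\dots+p_n$ must contain all of $\rho_1,\dots,\rho_n$. By strong convexity it contains no other ray. Let $O=\K^n$ be the corresponding chart, with coordinates $y_i=\chi^{p_i^*}$, and put $\partial_i=\partial/\partial y_i$. The root $a-p_i^*$ corresponds to the vector field $y^a\partial_i$. Taking $u=-\sum kp_k$, we see that the maps
\[
y_i\mapsto y_i+h_i,\qquad h_i\in\spann\{y^a:a\in S_i\}\cap\K[y_1,\dots,y_{i-1}],
\]
form a maximal unipotent subgroup $U$ of $\Aut(X)$.

Let $P$ be the identity component of the stabilizer of $O$ in $\Aut(X)$. A root subgroup from $\R_j$, $j>n$, moves the boundary divisor of $\rho_j$. Hence $P$ is generated by $T$ and the root subgroups from $\R_1,\dots,\R_n$. By (S2), the $i$-th component of any element of $P$ lies in $\spann\{y^a:a\in S_i\}$. By conjugacy of maximal tori, the whole stabilizer is $P\Gamma$, where $\Gamma$ is the finite group of permutations of $p_1,\dots,p_n$ preserving $\Sigma$.

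The group $P$ contains the connected linear group
\[
L=\{g\in\mathrm{GL}_n: g_{lk}=0\text{ unless }\rho_k\le\rho_l\}.
\]
We regard its Lie algebra $\lie$ as the span of the fields $y_k\partial_l$ with $\rho_k\le\rho_l$. The lower triangular matrices in $L$ form a Borel subgroup $B=T\ltimes B^u$. Characters of $T$ are extended to $B$ trivially on $B^u$.

\section{Additive actions and triangular maps}\label{maps}

Let $\mm=(y_1,\dots,y_n)\subset\K[y]$. We consider polynomial maps $z=(z_1,\dots,z_n)$ with $z_i=y_i+f_i$ and $f_i\in\mm^2$. Put
\[
F_i(z)=\spann\{z^a:a\in S_i\},\qquad C_i=\spann\{y^a:a\notin S_i\}.
\]
Since $z^a$ equals $y^a$ plus terms of higher degree, we have $\K[y]=F_i(z)\oplus C_i$. The map $z$ is called \emph{reduced} if $f_i\in C_i$ for all $i$, and \emph{triangular} if $f_i\in\K[y_1,\dots,y_{i-1}]$ for all $i$.

\begin{lemma}\label{red}
For every $z$ there is a unique reduced map $z'$ with $F_i(z')=F_i(z)$ for all $i$. It has the form
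\[
z_i'=z_i+\sum_{a\in S_i,\ |a|\ge2}c_{ia}z^a,\qquad c_{ia}\in\K.
\]
In particular, $z'=\psi\circ z$ with $\psi\in U$, and $z_i'$ depends only on $z_1,\dots,z_i$.
\end{lemma}

\begin{proof}
The space $\mm^2$ is the direct sum of $C_i\cap\mm^2$ and $\spann\{z^a:a\in S_i,\,|a|\ge2\}$. This determines numbers $c_{ia}$ for which $z'$ is reduced. By (S2) we have $F_i(z')\subset F_i(z)$, and the dimensions agree. Uniqueness holds because $F_i(z)$ has only one element in $y_i+C_i$. The last assertion follows from (S1).
\end{proof}

We call $z'$ the \emph{reduction} of $z$. For $g\in L$, let $g\cdot z$ be the reduction of $g\circ z\circ g^{-1}$. Then $F_i(g\cdot z)=F_i(z)\circ g^{-1}$, so $L$ acts on reduced maps.

Let $\MM$ be the set of reduced maps with $\partial_kz_i\in F_i(z)$ for all $i$ and $k$. By (S2), this means that every $F_i(z)$ is stable under partial derivatives. In particular, $\deg z_i<|S_i|$. Hence $\MM$ is an affine algebraic set with a regular action of $L$. The triangular maps in $\MM$ form a closed $B$-stable subset $\TT$.

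Differentiating the relation $(g\cdot z)_j\circ g\in F_j(z)$, we find the tangent space $\lie z$ to the orbit $L\cdot z$. A tuple $(h_1,\dots,h_n)$ with $h_j\in C_j$ lies in $\lie z$ if and only if there is $\xi\in\lie$ such that
\begin{equation}\label{tangent}
\xi z_j-h_j\in F_j(z)\quad\text{for all }j.
\end{equation}

A triangular map $z$ is an automorphism of $\K^n$. Denote by $G_z$ the conjugate of the group of translations by $z$.

\begin{proposition}\label{corr}
For $z\in\TT$, the group $G_z$ lies in $U$ and defines an additive action on $X$. Every additive action is isomorphic to one of these. Two groups $G_z$ and $G_{z'}$ are conjugate under $P$ if and only if $z'\in L\cdot z$. Consequently, a subset of $\TT$ gives finitely many additive actions if and only if it meets finitely many $L$-orbits.
\end{proposition}

\begin{proof}
The group $G_z$ is generated by the flows of the fields $\sum_ih_{ik}\partial_i$, where $h_{ik}(z)=\partial_kz_i$. For $z\in\TT$ these fields lie in $\Lie U$.

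Conversely, an additive action is isomorphic to one given by a subgroup $G\subset U$. Orbits of a unipotent group on the affine variety $O$ are closed, so $G$ is simply transitive on $O$. Identify $G$ with $\K^n$ so that the orbit map $z\colon\K^n\to O$ of the origin has identity differential at $0$. Then $\partial_kz_i$ lies in $F_i(z)\cap\K[z_1,\dots,z_{i-1}]$. Assume by induction that $z_1,\dots,z_{i-1}$ depend only on $y_1,\dots,y_{i-1}$. For $k\ge i$ and any $l$ we get $\partial_l\partial_kz_i=\partial_k\partial_lz_i=0$, so $\partial_kz_i=\delta_{ik}$. Thus $z$ is triangular and $G=G_z$. Replacing $z$ by its reduction conjugates $G$ by an element of $U$.

If $z'=g\cdot z$, then $G_{z'}$ is conjugate to $G_z$ by an element $\psi g\in P$ with $\psi\in U$. Conversely, let $G_{z'}=\gamma G_z\gamma^{-1}$ with $\gamma\in P$. Multiplying $\gamma$ by an element of $G_z$, we may assume $\gamma(0)=0$. The map $g=z'^{-1}\circ\gamma\circ z$ fixes $0$ and normalizes the translations, so it is linear. It equals the differential of $\gamma$ at $0$, so $g\in L$. Now $F_i(z')\circ g=F_i(\gamma\circ z)=F_i(z)$, whence $z'=g\cdot z$.

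Finally, an automorphism conjugating $G_z$ to $G_{z'}$ preserves their common open orbit $O$, and $P$ has finite index in the stabilizer of $O$.
\end{proof}

The definitions of $\MM$, $\TT$ and $L$ involve only the vectors $\alpha_i$. Applied to a subfamily $(\alpha_i)_{i\in I}$, they give objects $\MM_I$, $\TT_I$ and $L_I$. We embed these into $\MM$, $\TT$ and $L$ by leaving the variables $y_k$, $k\notin I$, unchanged.

\begin{lemma}\label{hered}
Every $L$-orbit meets $\MM_I$ in finitely many $L_I$-orbits. In particular, if $X$ has finitely many additive actions, then $\TT_I$ meets finitely many $L_I$-orbits.
\end{lemma}

\begin{proof}
The torus $T'$ rescaling the variables $y_k$, $k\notin I$, fixes $\MM_I$ pointwise, and $\lie^{T'}=\lie_I\oplus\Lie T'$. Let $\Omega$ be an $L$-orbit. The tangent space to $\Omega^{T'}$ at a point $z$ lies in $(\lie z)^{T'}=\lie_Iz$. Hence all $L_I$-orbits in $\Omega^{T'}$ are open, and their number is finite.
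\end{proof}

\section{Corners and elementary additive actions}\label{corners}

A \emph{position} in row $i$ is a vector $e=c-p_i^*$, where $y^c$ is a monomial in $y_1,\dots,y_{i-1}$ with $|c|\ge2$ and $c\notin S_i$. For a reduced triangular map $z$, let $z[e]$ be the coefficient of $y^c$ in $z_i$. We order positions first by their rows. Within a row, $y^c$ precedes $y^{c'}$ if $|c|<|c'|$, or if $|c|=|c'|$ and the last nonzero entry of $c-c'$ is positive. The \emph{initial monomial} of a polynomial is its earliest monomial.

The position $c-p_i^*$ is a corner if $c-p_k^*\in S_i$ whenever $c_k>0$. We then call $y^c$ a \emph{corner monomial} of row $i$. It involves only variables $y_k$ with $\rho_k\le\rho_i$. The set of all corners is denoted by $\E$.

The points of $\TT$ can be built one row at a time. Once $z_1,\dots,z_{i-1}$ are chosen, the polynomial $f_i$ is an arbitrary element of the vector space
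\[
W_i(z)=\{f\in\K[y_1,\dots,y_{i-1}]\cap\mm^2\cap C_i:\ \partial_kf\in F_i^-(z)\text{ for all }k\},
\]
where $F_i^-(z)$ is spanned by those $z^a$, $a\in S_i$, that involve only $z_1,\dots,z_{i-1}$.

\begin{lemma}\label{init}
The initial monomial of a nonzero $f\in W_i(z)$ is a corner monomial.
\end{lemma}

\begin{proof}
Let $f^0$ be the homogeneous part of $f$ of lowest degree. Then $\partial_kf^0$ is either zero or the lowest part of $\partial_kf\in F_i^-(z)$. So all its monomials have exponents in $S_i$.
\end{proof}

A corner $e$ of row $i$ is \emph{free for $z$} if its monomial is the initial monomial of an element of $W_i(z)$. Gaussian elimination gives a unique basis $\{\varphi_e\}$ of $W_i(z)$ indexed by the free corners of row $i$, such that $\varphi_e$ starts with the monomial of $e$, with coefficient one, and does not contain the monomials of the other free corners.

\begin{definition}
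Let $A\subset\E$ be linearly independent, and let $A_i$ be its part in row $i$. For $i=1,\dots,n$ in turn, put
\[
z_i=y_i+\sum_{e\in A_i}\varphi_e,
\]
provided that all elements of $A_i$ are free for the rows already constructed. If this holds at every step, then $A$ is called \emph{admissible}. The resulting point of $\TT$ is denoted by $\zeta_A$, and its additive action is called \emph{elementary}.
\end{definition}

The empty set gives the group of translations, that is, the normalized additive action. Every $\zeta_A$ has rational coefficients.

The point $\zeta_A$ is fixed by the group $T_A=\bigcap_{e\in A}\ker\chi^e\subset T$. Indeed, an element of $T$ multiplies each coordinate $z[e]$ by the value of $\chi^{-e}$. If it fixes the first $i-1$ rows, then it preserves $W_i(z)$ and, by uniqueness of the basis, multiplies $\varphi_e$ by the same value.

\begin{definition}\label{crit}
A \emph{critical pair} $(A,e)$ consists of an admissible set $A$ and a corner $e\in\spann_\Q A$ that is free for $\zeta_A$ and comes after all elements of $A$. Let $i$ be the row of $e$. Denote by $Z(A,e)\subset\TT$ the affine space of maps $z$ obtained by adding
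\[
\sum t_{e'}\varphi_{e'}
\]
to the $i$-th component of $\zeta_A$, where $e'$ runs over $e$ and the later free corners of row $i$. Regard the $t_{e'}$ as indeterminates. The pair is \emph{removable} if there are $c_{kl}\in\Q(t)$ such that
\begin{equation}\label{test}
\sum_{\rho_k\le\rho_l}c_{kl}\,y_k\partial_lz_j\equiv\delta_{ij}\varphi_e\pmod{F_j(z)}\qquad\text{for }j=1,\dots,n.
\end{equation}
\end{definition}

By~\eqref{tangent}, the direction $\varphi_e$ is tangent to the $L$-orbits on a dense open subset of $Z(A,e)$ if the pair is removable. Otherwise it fails to be tangent on a dense open subset.

\section{Main results}\label{main}

\begin{theorem}\label{maintheorem}
For a complete toric variety $X$ with an additive action, the following conditions are equivalent:
\begin{enumerate}
\item $X$ has finitely many additive actions;
\item every additive action on $X$ is isomorphic to an elementary one;
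\item every critical pair is removable;
\item every affine line contained in $\TT$ gives finitely many additive actions.
\end{enumerate}
\end{theorem}

\begin{proof}
Implications $(2)\Rightarrow(1)\Rightarrow(4)$ are clear.

\smallskip

Let us prove $(4)\Rightarrow(3)$. A line $\ell\subset\TT$ meets finitely many $L$-orbits if and only if it is tangent to the orbits at its general points. Indeed, in the first case one orbit contains almost all points of $\ell$. In the second case, generic smoothness of the map $L\times\ell\to\overline{L\cdot\ell}$ shows that the orbit of a general point of $\ell$ is open in the irreducible variety $\overline{L\cdot\ell}$. So if $(A,e)$ is not removable, a general line in $Z(A,e)$ with direction $\varphi_e$ violates (4).

\smallskip

It remains to prove $(3)\Rightarrow(2)$. We first stratify $\TT$ by means of the group $B$. Choose $d>\max|S_i|$. The reduced triangular maps taken modulo $\mm^d$ form an affine space whose coordinates are the $z[e]$ for positions of degree less than $d$. Below we consider only these positions. The group $B$ acts on this space, and $\TT$ is a closed subset of it.

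\begin{lemma}\label{triang}
For $g\in B$, the difference $(g\cdot z)[e]-\chi^{-e}(g)\,z[e]$ depends only on $g$ and the coordinates of $z$ that precede $e$.
\end{lemma}

\begin{proof}
The $i$-th component of $g\circ z\circ g^{-1}$ is $y_i+\sum_{k\le i}g_{ik}\,f_k\circ g^{-1}$. The substitution $g^{-1}$ sends $y^c$ to $\chi^{-c}(g)y^c$ plus later monomials. The reduction then applies to the last sum a linear projection onto $C_i$ that depends only on $g$ and $z_1,\dots,z_{i-1}$. This projection fixes the monomials of $C_i$ and sends any other monomial to a combination of monomials of higher degree.
\end{proof}

Write $z_{<e}$ for the tuple of coordinates preceding $e$. By Lemma~\ref{triang}, the group $B$ acts on such tuples. For an admissible set $A$ whose elements precede $e$, put
\[
Y(A,e)=\{z\in\TT:\ z_{<e}\in B\cdot(\zeta_A)_{<e}\}.
\]

\begin{lemma}\label{strat}
There is a partition $\TT=Y_1\sqcup\dots\sqcup Y_s$ into $B$-stable subsets such that all unions $Y_1\cup\dots\cup Y_k$ are closed, and each $Y_k$ is of one of two kinds:
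\begin{itemize}
\item[(i)] $Y_k=B\cdot\zeta_A$ for an admissible set $A$;
\item[(ii)] $Y_k=Y(A,e)$ for a critical pair $(A,e)$.
\end{itemize}
In case \textup{(ii)}, there is a $B$-invariant regular function $\tau$ on $Y_k$ whose restriction to $Z(A,e)$ is a positive power of $t_e$. Moreover, whether a point $z\in\TT$ lies in $Y_1\cup\dots\cup Y_{k-1}$ depends only on $z_{<e}$.
\end{lemma}

\begin{proof}
We start from $\TT=Y(\varnothing,e)$, where $e$ is the first position, and subdivide. Let $e^+$ be the position following $e$; after the last position, $Y(A,e^+)$ stands for $B\cdot\zeta_A$.

Suppose that we have arrived at $Y(A,e)$. Let $H\subset B$ be the stabilizer of $(\zeta_A)_{<e}$. It contains $T_A$, and we maintain the property that the characters from $A$ are trivial on $H$. Thus $H=T_A\ltimes(H\cap B^u)$. The equivariant map $Y(A,e)\to B/H$ identifies $Y(A,e)$ with $B\times_HY^0$, where
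\[
Y^0=\{z\in\TT:z_{<e}=(\zeta_A)_{<e}\}.
\]
By Lemma~\ref{triang}, the group $H$ acts on the coordinate $z[e]$ of $Y^0$ by affine transformations with linear part $\chi^{-e}$. If $e$ is free for $\zeta_A$, then $\zeta_A[e]=0$, and $T_A$ acts by homotheties. There are four cases.

\emph{The position $e$ is not a free corner.} By Lemma~\ref{init}, the function $z[e]$ is constant on $Y^0$. Hence $Y(A,e)=Y(A,e^+)$.

\emph{The corner $e$ is free, and $H$ is transitive on the values of $z[e]$.} Again $Y(A,e)=Y(A,e^+)$.

\emph{The corner $e$ is free, $H$ is not transitive, and $e\notin\spann_\Q A$.} The set $A\cup\{e\}$ is admissible, and $T_A$ acts by all homotheties. So the orbits of $H$ are $\{0\}$ and $\K^\times$, and
\[
Y(A,e)=Y(A,e^+)\sqcup Y(A\cup\{e\},e^+).
\]
The first part is closed in $Y(A,e)$. The stabilizer for the second part is $H\cap\ker\chi^e$, as required. We subdivide both parts further, and list the pieces of the first before those of the second.

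\emph{The corner $e$ is free, $H$ is not transitive, and $e\in\spann_\Q A$.} The pair $(A,e)$ is critical. The group $H\cap B^u$ acts by translations and is not transitive, so it acts trivially. The character $\chi^e$ has finite order $\nu$ on $T_A$. Hence $z[e]^\nu$ is $H$-invariant on $Y^0$ and extends to a $B$-invariant regular function $\tau$ on $Y(A,e)$. We declare $Y(A,e)$ a piece of kind (ii).

A branch that passes the last position ends with a piece of kind (i). Since closed parts are listed first, the initial unions are closed. For a piece $Y(A,e)$ of kind (ii), the earlier pieces make up the closed parts left behind on the way to it. These parts are defined by conditions on $z_{<e}$.
\end{proof}

Now assume (3), and take an $L$-orbit $\Omega$ that meets $\TT$. Let $k$ be the least index such that $\Omega$ meets $Y_k$. By Proposition~\ref{corr}, it suffices to show that $Y_k$ is of kind (i). Suppose instead that $Y_k=Y(A,e)$ for a critical pair, with $e$ in row $i$. Put
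\[
Y^-=Y_1\cup\dots\cup Y_{k-1},\qquad Z=Z(A,e),\qquad I=\{1,\dots,i\}.
\]
Note that $Z\subset\TT_I$ and that $B_I=B\cap L_I$ is a Borel subgroup of $L_I$.

\begin{lemma}\label{open}
The set $Z^\circ=Z\setminus L_I\cdot Y^-$ is open in $Z$ and nonempty.
\end{lemma}

\begin{proof}
The set $Y^-$ is closed in $\MM$ and $B_I$-stable, and $L_I/B_I$ is complete. Hence $L_I\cdot Y^-$ is closed.

Choose $z\in\Omega\cap\TT$ with $z_{<e}=(\zeta_A)_{<e}$. Then $z'=(z_1,\dots,z_i,y_{i+1},\dots,y_n)$ lies in $Z$. Suppose that $g\cdot z'\in Y^-$ for some $g\in L_I$. By Lemma~\ref{red}, the maps $g\cdot z$ and $g\cdot z'$ have the same first $i$ components. Since $g$ changes only the first $i$ variables, the same lemma and (S1) show that the $j$-th component of $g\cdot z$ lies in $y_j+\K[y_1,\dots,y_{j-1}]$ for $j>i$. Thus $g\cdot z\in\TT$ and $(g\cdot z)_{<e}=(g\cdot z')_{<e}$. Lemma~\ref{strat} gives $g\cdot z\in Y^-$, contrary to the choice of $k$. So $z'\in Z^\circ$.
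\end{proof}

\begin{lemma}\label{finval}
For $z\in Z^\circ$, the function $\tau$ takes finitely many values on $(L_I\cdot z)\cap Y_k$.
\end{lemma}

\begin{proof}
The orbit $L_I\cdot z$ misses $Y^-$. Therefore
\[
\{B_Ig:\ g\cdot z\in Y_k\}=\{B_Ig:\ g\cdot z\in Y^-\cup Y_k\}
\]
is a closed subset of the complete variety $B_I\backslash L_I$. The function $B_Ig\mapsto\tau(g\cdot z)$ is regular on this subset, so it is constant on each connected component.
\end{proof}

Let $\ell$ be a general line in $Z$ with direction $\varphi_e$. Since $(A,e)$ is removable, $\ell$ meets finitely many $L$-orbits. By Lemma~\ref{hered}, it meets finitely many $L_I$-orbits. By Lemma~\ref{open}, almost all its points lie in $Z^\circ$. Hence the $L_I$-orbit of some point of $Z^\circ$ contains infinitely many points of $\ell$. The function $\tau=t_e^\nu$ takes infinitely many values at these points, which contradicts Lemma~\ref{finval}. Theorem~\ref{maintheorem} is proved.
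\end{proof}

We turn to the complexity of the finiteness problem. Fix $r\ge2$ and integers $q_s\ge3$, $b_s\ge2$ for $s\in\Z/r\Z$. Let $n=3r$, and rename the variables $y_1,\dots,y_n$ as
\[
u_1,\dots,u_r,\ v_1,\dots,v_r,\ w_1,\dots,w_r.
\]
Write $p(u_s)$, $p(v_s)$, $p(w_s)$ for the corresponding basis vectors of $N$. Pair them, respectively, with the vectors
\begin{gather*}
-p(u_s)-(q_s-1)\big(p(v_s)+p(w_s)\big)-(b_{s-1}-1)\,p(w_{s-1}),\\
-p(v_s)-p(w_s),\qquad -p(w_s).
\end{gather*}
The matrix $(\alpha_{ji})$ is unitriangular. So the cones generated by at most one vector from each pair form the fan of a Bott manifold, that is, of an iterated $\P^1$-bundle. We denote this smooth projective toric variety by $X(q,b)$.

\begin{theorem}\label{bott}
The variety $X(q,b)$ has infinitely many additive actions if and only if
\begin{equation}\label{product}
\prod_s(q_s+\epsilon_s)=\prod_sb_s\quad\text{for some }\epsilon\in\{0,1\}^r.
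\end{equation}
\end{theorem}

\begin{proof}
Fix $s$, omit it from the notation, and write $u'=u_{s+1}$. The sets $S_u$, $S_v$ and $S_w$ consist of the exponents of the monomials
\[
\{1,u\},\qquad\{u^i,\ v\},\qquad\{u^iu'^j,\ vu'^j,\ w\},\qquad 0\le i<q,\quad 0\le j<b.
\]
Row $u$ has no corners. The corner monomial of row $v$ is $u^q$, and those of row $w$ are $v^2$, $uv$, $u^q$ and $u'^b$. We claim that $\TT$ consists of the maps given, independently for each $s$, by
\begin{gather*}
z_u=u,\qquad z_v=v+au^q,\\
z_w=w+c_1v^2+c_2\Big(uv+\frac{a\,u^{q+1}}{q+1}\Big)+c_3u^q+c_4u'^b,\qquad ac_1=0.
\end{gather*}
Differentiation shows that these maps lie in $\TT$. By Lemma~\ref{init}, an element $f\in W_w(z)$ is determined by its four corner coefficients, so it remains to derive the equation $ac_1=0$. The operators $\partial_u\partial_v$ and $\partial_u^q-q!\,a\,\partial_v$ annihilate $F_w^-(z)$, and this space contains all derivatives of $f$ of positive order. Hence
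\[
q!\,a\,\partial_v^2f=\partial_u^q\partial_vf=\partial_u\partial_v(\partial_u^{q-1}f)=0,
\]
and the claim follows.

The vectors $\alpha_i$ are distinct, so $L=B$. The Lie algebra of $B^u$ is spanned by the fields $u\partial_v$, $v\partial_w$, $u\partial_w$, $u'\partial_w$ for all $s$. By~\eqref{tangent}, the last two act trivially on $\TT$. For the first two we have $u\partial_vz_v=u\in F_v(z)$ and, modulo $F_w(z)$,
\[
u\partial_vz_w=2c_1uv+c_2u^2\equiv2c_1uv,\qquad v\partial_wz_w=v\equiv-au^q.
\]
Thus $B^u$ adds arbitrary multiples of $c_1$ to $c_2$ and of $a$ to $c_3$, and changes nothing else. Every $B^u$-orbit has exactly one point with $ac_1=c_1c_2=ac_3=0$ for all $s$. These points form a $T$-stable union of coordinate subspaces. Each subspace is obtained by choosing, for every $s$, one of the triples
\[
(a,c_2,c_4),\qquad(c_1,c_3,c_4),\qquad(c_2,c_3,c_4).
\]

So there are infinitely many actions if and only if, for some choice, the $3r$ weights of the chosen coordinates are linearly dependent. Since $n=3r$, this means that the variables can be given rational degrees, not all zero, for which all these weights vanish. The three triples impose, respectively, the conditions
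\begin{gather*}
\deg v=q\deg u,\quad\deg w=\deg u+\deg v;\\
\deg w=2\deg v=q\deg u;\\
\deg w=\deg u+\deg v=q\deg u,
\end{gather*}
and each of them imposes $\deg w=b\deg u'$. Eliminating $\deg v$ and $\deg w$, we get $(q_s+\epsilon_s)\deg u_s=b_s\deg u_{s+1}$, where $\epsilon_s=1$ for the first triple and $\epsilon_s=0$ for the others. This cyclic system has a nonzero solution exactly when the equality in~\eqref{product} holds.
\end{proof}

\begin{theorem}\label{hard}
It is NP-hard to decide whether a complete toric variety, given by the primitive vectors on its rays written in binary, has infinitely many additive actions. This remains true for the Bott manifolds $X(q,b)$.
\end{theorem}

\begin{proof}
We use the NP-complete problem of exact cover by $3$-sets~\cite{GJ}. Given three-element subsets $\Delta_k,\Delta_{k+1},\dots,\Delta_l$ of $\{0,\dots,3k-1\}$, one has to decide whether some of them partition this set. The indices start from $k$ for convenience.

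We first work with polynomials in a variable $t$. Put $\theta=3t$ and
\[
E_x=\frac{\theta+x+1}{\theta+x},\qquad x\in\Z_{\ge0}.
\]
These rational functions are multiplicatively independent. For $q\in\Z[t]$, put $R(q)=(q+1)/q$. We form a set $Q$ of polynomials as follows. For each $\sigma=k,\dots,l$, include $t+\sigma$, and note that
\[
R(t+\sigma)=E_{3\sigma}E_{3\sigma+1}E_{3\sigma+2}.
\]
Next, match the three elements $x\in\Delta_\sigma$ with the three numbers $x'\in\{3\sigma,3\sigma+1,3\sigma+2\}$. For each matched pair, include the \emph{package} of polynomials
\[
f_{x,x'}+h,\quad0\le h<x'-x,\qquad\text{where }f_{x,x'}=(\theta+x)(\theta+x'+1).
\]
Since $f_{x,x'}+x'-x=(\theta+x+1)(\theta+x')$, the product of the functions $R(q)$ over this package is $E_x/E_{x'}$.

We claim that an exact cover exists if and only if there is a subset $Q'\subset Q$ with
\begin{equation}\label{subset}
\prod_{q\in Q'}R(q)=\frac{t+k}{t}=E_0E_1\cdots E_{3k-1}.
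\end{equation}
Given a cover, take $t+\sigma$ and its three packages for every $\Delta_\sigma$ in the cover. Conversely, let~\eqref{subset} hold. For $0<h<x'-x$, the polynomial $f_{x,x'}+h$ is monic in $\theta$, negative at $\theta=-x-1$ and positive at $\theta=-x$. Its larger root lies strictly between these integers. So it is irreducible over $\Q$, and it determines $x$, $x'$ and $h$. It occurs only in the numerator of $R(f_{x,x'}+h-1)$ and in the denominator of $R(f_{x,x'}+h)$. Hence $Q'$ contains each package entirely or not at all. Comparing the exponents of $E_{x'}$ for $x'\ge3k$, we see that $Q'$ contains a package of $\Delta_\sigma$ exactly when it contains $t+\sigma$. The exponents of $E_x$ for $x<3k$ then show that these sets $\Delta_\sigma$ form an exact cover.

Equation~\eqref{subset} says that one of the polynomials
\[
t\prod_{q\in Q}(q+\epsilon_q)-(t+k)\prod_{q\in Q}q,\qquad\epsilon\in\{0,1\}^Q,
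\]
is zero. Their coefficients are integers of absolute value at most $C=(k+2)\prod_q(q(1)+1)$. So such a polynomial is zero if and only if it vanishes at $t_0=C+1$. Let $q_1,\dots,q_{r-1}$ be the values at $t_0$ of the elements of $Q$. Put
\[
b_s=q_s\ \ (s<r),\qquad D=(t_0+k)\prod_{s<r}q_s,\qquad q_r=Dt_0,\qquad b_r=D(t_0+k).
\]
The number $q_r+1$ is coprime to all $b_s$, so~\eqref{product} forces $\epsilon_r=0$. Then~\eqref{product} becomes
\[
t_0\prod_{s<r}(q_s+\epsilon_s)=(t_0+k)\prod_{s<r}q_s.
\]
By Theorem~\ref{bott}, an exact cover exists if and only if $X(q,b)$ has infinitely many additive actions. Since $|Q|=O(l^2)$, all these numbers can be computed in polynomial time.
\end{proof}

\section{Corollaries and examples}\label{cor}

We keep the notation of Sections~\ref{prelim}--\ref{corners}. When comparing rays, we always mean the rays $\rho_1,\dots,\rho_n$.

Two kinds of corners are always present. If $k<i$ and $\rho_k\le\rho_i$, then the least power of $y_k$ in $C_i$ is a corner monomial of row $i$. If $k<l<i$ and $\rho_k\le\rho_l\le\rho_i$, take the largest $h$ with $y_l^h\notin C_i$ and then the least $c$ with $y_k^cy_l^h\in C_i$. Then $c,h\ge1$, and $y_k^cy_l^h$ is a corner monomial by (S2). Thus $s$ pairwise comparable rays below $\rho_i$, with indices less than $i$, give at least $s(s+1)/2$ corners in row $i$.

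\begin{corollary}\label{indep}
If the corners are linearly independent, then $X$ has at most $2^{|\E|}$ additive actions. If no three rays are pairwise comparable, then $X$ has finitely many additive actions if and only if the corners are linearly independent.
\end{corollary}

\begin{proof}
If the corners are independent, there are no critical pairs, and Theorem~\ref{maintheorem} applies.

Suppose that no three rays are pairwise comparable and the corners are dependent. Two rays with equal vectors $\alpha_i$ are comparable with no other ray. They carry a single corner, which takes part in no linear relation. By Lemma~\ref{hered}, we may discard all such pairs. Then $L=B$ and every ray is minimal or maximal. We have $z_k=y_k$ for minimal rays, so each $W_i(z)$ is spanned by the corner monomials, and $\TT=\K^{\E}$. For $k\ne l$ with $\rho_k\le\rho_l$, we have $y_k\partial_lz_j=\delta_{jl}y_k\in F_j(z)$. Hence $L$ acts on $\TT$ through $T$. The weights are dependent, so there are infinitely many orbits.
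\end{proof}

The set $\E$ is empty exactly when the preorder is trivial. If $e\in\E$, then $\zeta_{\{e\}}$ and $\zeta_\varnothing$ give non-isomorphic actions, because $L$ fixes $\zeta_\varnothing$ and $\Gamma$ normalizes the translations. This recovers the uniqueness criterion of~\cite{Dz2}. A surface has at most one corner, which recovers the count in~\cite{Dz1}.

The next corollary extends the result of Hassett and Tschinkel on $\P^n$, $n\ge6$.

\begin{corollary}\label{chains}
Suppose that $X$ has finitely many additive actions. Then
\begin{enumerate}
\item if $\rho_k\le\rho_l$ and $k\ne l$, then the rays $\rho_j\ge\rho_l$ are pairwise comparable;
\item no six rays are pairwise comparable;
\item any five pairwise comparable rays have equal vectors $\alpha_i$.
\end{enumerate}
\end{corollary}

\begin{proof}
We begin with a dimension count.

\begin{lemma}\label{count}
Let $I$ and $J$ be nonempty sets of indices with $k<j$ and $\rho_k\le\rho_j$ for all $k\in I$, $j\in J$. Let $c$ be the number of corners in the rows from $J$ whose monomials involve only the variables from $I$. Then $c\le\dim L_I+\dim L_J$. The inequality is strict if all these monomials are quadratic.
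\end{lemma}

\begin{proof}
By Lemma~\ref{hered}, we may assume that there are no other indices. The maps with $f_k=0$ for $k\in I$, and with $f_j$ a combination of the above monomials of row $j$ for $j\in J$, form a vector space $V\subset\TT$ of dimension $c$. For general $z\in V$ we have $V\subset\lie z$.

Let $\xi\in\lie$ give a vector of $V$ in~\eqref{tangent}. The fields $y_k\partial_j$ with $k\in I$, $j\in J$ give the zero vector. So we may take $\xi\in\lie_I+\lie_J+\sum_{j\in J}y_j\eta_j$, where $\eta_j$ is a combination of those $\partial_k$, $k\in I$, for which $\alpha_k=\alpha_j$. Suppose that $\eta_j\ne0$. Then $\rho_j\le\rho_{j'}$ for all $j'\in J$. So every element of $F_j(z)$ is a polynomial in the variables from $I$ plus a linear form. The same must hold for $\xi z_j$, which gives $\eta_jf_j=0$. But $y_k^2$ is a corner monomial of row $j$ whenever $\alpha_k=\alpha_j$, so the quadratic part of a general $f_j$ is nondegenerate in these variables. This contradiction shows that $V\subset(\lie_I+\lie_J)z$.

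In the quadratic case, the field $\sum_{k\in I}y_k\partial_k+2\sum_{j\in J}y_j\partial_j$ gives the zero vector.
\end{proof}

If the vectors $\alpha_k$, $k\in I$, coincide, then the monomials counted in one row are all monomials of some degree in the variables from $I$.

If (1) fails, let $I=\{k,l\}$ and let $J$ index two incomparable rays above $\rho_l$. Then $c\ge6$ and $\dim L_I+\dim L_J\le4+2$. If (2) fails, let $I$ and $J$ be the first three and the last three indices. Then $c\ge18$ and $\dim L_I+\dim L_J\le9+9$. In both cases equality must hold in Lemma~\ref{count}. This forces the vectors $\alpha_k$, $k\in I$, to coincide and the monomials to be quadratic, a contradiction.

To prove (3), we keep only the five given rays and take $I=\{1,2,3\}$, $J=\{4,5\}$. Here $c\ge12$ and $\dim L_J\le4$, while $\dim L_I\le7$ unless $\alpha_1=\alpha_2=\alpha_3$. So these three vectors coincide and $c\le13$. Hence the monomials are quadratic, and the strict inequality gives $\dim L_J=4$, that is, $\alpha_4=\alpha_5$.

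Suppose that $\alpha_3\ne\alpha_4$. Since $2p_1^*\notin S_5$, we have
\[
F_3(z)=\spann\{1,z_1,z_2,z_3\},\qquad F_5(z)=\spann\{1,z_1,\dots,z_5\}.
\]
The maps
\[
\Big(y_1,\ y_2,\ y_3+y_1^2+ty_2^2,\ y_4+y_2^2,\ y_5+y_1y_3-ty_1y_4+y_2y_4+\tfrac13(y_1^3+y_2^3)\Big)
\]
lie in $\TT$. The algebra $\K[\partial_1,\dots,\partial_5]/\Ann F_5(z)$, together with the image of the ideal $\Ann F_3(z)$, is an invariant of the $L$-orbit of $z$. In our case the algebra is $\K[\partial_1,\partial_2]/(\partial_1\partial_2,\ \partial_1^3-\partial_2^3)$, and the ideal is spanned by $t\partial_1^2-\partial_2^2$ and $\partial_1^3$. Modulo the square of the maximal ideal, an automorphism of this algebra multiplies $\partial_1$ and $\partial_2$ by numbers with equal cubes and possibly swaps them. So the orbit determines $t\ne0$ up to inversion and a cube root of unity. We get infinitely many orbits, a contradiction.
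\end{proof}

If $m=n+1$, then all the rays $\rho_1,\dots,\rho_n$ are comparable. Hence $\P^5$ is the only weighted projective space of dimension at least five with a finite nonzero number of additive actions.

\begin{corollary}\label{bound}
A complete toric variety of dimension $n$ has either at most $2^{36n}$ additive actions or infinitely many.
\end{corollary}

\begin{proof}
Suppose that the number is finite and nonzero. The \emph{height} of an index $i$ is the largest length $h$ of a sequence $i_1<\dots<i_h=i$ with $\rho_{i_1}\le\dots\le\rho_{i_h}$. Heights are at most five by Corollary~\ref{chains}, and rays of equal height are incomparable.

Consider the subfamily formed by the indices of two given heights. By Lemma~\ref{hered} and the proof of Corollary~\ref{indep}, its corners are independent. Every comparable pair gives a corner, so the subfamily has no more comparable pairs than elements. Summing over the pairs of heights, we find at most $4n$ comparable pairs in all. Therefore $\dim L\le9n$.

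Fix $h\in\{2,3,4,5\}$. Let $f_i$ be an arbitrary combination of the corner monomials of row $i$ if $i$ has height $h$, and zero otherwise. These maps form a vector space in $\TT$, whose dimension cannot exceed $\dim L$. Thus $|\E|\le36n$, and it remains to apply condition (2) of Theorem~\ref{maintheorem}.
\end{proof}

The constant $36$ is not meant to be sharp, but exponential growth does occur.

\begin{example}
Let $X$ be the product of the Hirzebruch surfaces $\mathbb F_1,\dots,\mathbb F_k$, so that $n=2k$. Each factor gives one corner, and $\Gamma$ is trivial. As in the proof of Corollary~\ref{indep}, the additive actions correspond to the torus orbits in $\K^k$. Their number is $2^{n/2}$.
\end{example}

\begin{example}\label{threefold}
Start with the fan of $\P^3$, where $p_4=-p_1-p_2-p_3$. Subdivide it at $p_4+p_2$ and then at $p_4+p_1$. This is the blow-up from the introduction. We have
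\[
\alpha_1=(1,1,0),\qquad\alpha_2=(1,0,1),\qquad\alpha_3=(1,1,1).
\]
The rays $\rho_1$ and $\rho_2$ are incomparable, and the corner monomials of row $3$ are $y_2^2$, $y_1y_2$, $y_1^2$. By Corollary~\ref{indep}, there are infinitely many additive actions. So the finiteness question in~\cite[Problem~2]{Dz1} has a negative answer.
\end{example}

Our last example shows that the preorder alone does not determine finiteness.

\begin{example}
Take $r=2$ and $q_1=q_2=3$. The sixfolds $X(q,b)$ all have the same preorder on rays. Each has ten corners, which are therefore linearly dependent. By Theorem~\ref{bott}, the number of additive actions on $X(q,b)$ is infinite if $b_1b_2\in\{9,12,16\}$ and finite otherwise.
\end{example}

\end{document}
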